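\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Entire solutions of Hessian type equations]{On the failure of the J\"orgens--Calabi--Pogorelov theorem for concave Hessian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex entire solutions of the Monge--Amp\`ere, $k$-Hessian and special Lagrangian equations are known to be quadratic polynomials. We show that this is false for general concave equations
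$$f(\lambda(D^2u))=1.$$
In every dimension $n\geq8$ we give an algebraic, symmetric, elliptic, concave and homogeneous $f$, vanishing on the boundary of the positive cone, for which there is a smooth uniformly convex entire solution that is comparable to $|x|^2$ but is not asymptotic to any quadratic polynomial. We also prove a rigidity theorem for a general class of operators, with no growth assumption. For the power means of the eigenvalues the two results meet: the J\"orgens--Calabi--Pogorelov theorem holds in all dimensions for the mean of order $q$ if and only if $|q|\leq1$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The setting of the equations}
This paper is concerned with entire solutions of
\begin{equation}\label{eq:main}
f(\lambda(D^2u))=1\quad\text{in }\R^n.
\end{equation}
Here $\lambda(D^2u)$ is the vector of eigenvalues of the Hessian, and $f$ is a smooth, positive, symmetric function on the cone $\Gamma^+=\{\lambda\in\R^n:\lambda_i>0\text{ for all }i\}$. A $C^2$ function is \emph{admissible} if $D^2u>0$.

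The usual structure conditions, which go back to Caffarelli--Nirenberg--Spruck \cite{CNS} and Trudinger \cite{Tr}, are
\begin{gather}
\frac{\partial f}{\partial\lambda_i}>0\quad\text{in }\Gamma^+,\quad i=1,\dots,n,\label{eq:increase}\\
f\text{ is concave in }\Gamma^+,\label{eq:concave}\\
f(\lambda)\to0\quad\text{as }\lambda\to\lambda_0\in\partial\Gamma^+,\label{eq:boundary}\\
f(t\lambda)=tf(\lambda)\quad\text{for }t>0.\label{eq:homog}
\end{gather}
They hold for the Monge--Amp\`ere operator $\sigma_n^{1/n}$ and for the quotients $(\sigma_n/\sigma_l)^{1/(n-l)}$. They also hold, when $q\leq0$, for the power means
\begin{equation*}
M_q(\lambda)=\Big(\frac1n\sum_{i=1}^n\lambda_i^q\Big)^{1/q}\quad(q\neq0),\qquad M_0=\sigma_n^{1/n}.
\end{equation*}
Under \eqref{eq:increase}, admissible solutions are smooth. The Legendre transform takes \eqref{eq:main} to the equation for the dual function
$$f_*(\lambda)=1/f(\lambda_1^{-1},\dots,\lambda_n^{-1}).$$
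Note that $(M_q)_*=M_{-q}$.

\subsection{The Liouville problem}
By the theorem of J\"orgens \cite{Jo}, Calabi \cite{Ca} and Pogorelov \cite{Po}, the convex entire solutions of $\det D^2u=1$ are quadratic. Caffarelli and Li \cite{CL} showed that for $n\geq3$ the convex solutions in an exterior domain satisfy
\begin{equation}\label{eq:asym}
u(x)=\tfrac12x^TAx+b\cdot x+c+o(1)\quad\text{as }|x|\to\infty.
\end{equation}
For this reason \eqref{eq:asym} is the condition imposed at infinity in the exterior Dirichlet problem. For general $f$ that problem was treated by Li--Bao \cite{LB}, Jiang--Li--Li \cite{JLL} and Li--Wang \cite{LW}. In these works \eqref{eq:asym} is prescribed, and one would like to know whether the equation forces it, as it does for the Monge--Amp\`ere operator.

The results for particular operators suggest that it does. Convex entire solutions are quadratic for the special Lagrangian equations (Yuan \cite{Yu}), for $\sigma_2$ (Chang--Yuan \cite{CY}), for every $\sigma_k$ (Zhou--Zhu \cite{ZZ}) and for $\sigma_n/\sigma_l$ (Cao--Jiang \cite{CJ}). The last two results remove growth conditions from the work of Bao--Chen--Guan--Ji \cite{BCGJ}. Semiconvexity is enough for $\sigma_2$ (Shankar--Yuan \cite{SY1}) and for the elliptic branch of $\sigma_k/\sigma_l$ with $k-l\leq2$ (Qiu--Yan--Zhou--Zhu \cite{QYZZ}). The non-quadratic entire solutions of $\sigma_k=1$ found by Warren \cite{Wa} are not convex and grow exponentially.

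For general concave homogeneous $f$, Chu and Dinew \cite{CD} proved that convex entire solutions with a quadratic lower bound are quadratic, provided that $f$ satisfies an additional ellipticity hypothesis, their condition N. They asked for the optimal assumptions in such a theorem. Without concavity, Hessian equations have singular homogeneous solutions (Nadirashvili--Vl\u{a}du\c{t} \cite{NV}). We are not aware of any earlier non-quadratic admissible entire solution under \eqref{eq:increase}--\eqref{eq:boundary}.

\subsection{The main results}
Our first theorem shows that the Liouville property does not follow from \eqref{eq:increase}--\eqref{eq:homog}, even for uniformly convex solutions with two-sided quadratic growth.

\begin{theorem}\label{thm:eight}
Let $n\geq8$, let $N$ be a sufficiently large integer, and set
\begin{equation}\label{eq:f8}
f(\lambda)=\Bigg(\sum_{J\subset\{1,\dots,n\},\ |J|=4}\Big(\sum_{j\in J}\lambda_j^{-3}\Big)^N\Bigg)^{-\frac1{3N}}.
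\end{equation}
Then $f$ satisfies \eqref{eq:increase}--\eqref{eq:homog}, and \eqref{eq:main} has a solution $u\in C^\infty(\R^n)$ such that, for some $C>0$,
\begin{equation}\label{eq:growth}
D^2u\geq C^{-1}I,\qquad C^{-1}|x|^2\leq u(x)\leq C|x|^2,
\end{equation}
and
\begin{equation}\label{eq:noasym}
\limsup_{|x|\to\infty}\frac{|u(x)-Q(x)|}{|x|^2}>0\quad\text{for every quadratic polynomial }Q.
\end{equation}
\end{theorem}

The operator \eqref{eq:f8} is chosen to keep the dimension low. In higher dimensions the same phenomenon occurs for the power means, and we determine exactly for which ones.

\begin{theorem}\label{thm:power}
Let $q\in\R$ and $f=M_q$.
\begin{enumerate}
\item[(i)] If $|q|\leq1$, then in every dimension all admissible solutions of \eqref{eq:main} are quadratic polynomials.
\item[(ii)] If $|q|>1$, there is $n_0(q)$ such that for every $n\geq n_0(q)$ equation \eqref{eq:main} has a smooth, admissible, non-quadratic solution comparable to $|x|^2$. For $q<-1$ it satisfies \eqref{eq:growth} and \eqref{eq:noasym}. One may take $n_0(\pm2)=94$.
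\end{enumerate}
\end{theorem}

For example, there is a smooth, convex, non-quadratic function on $\R^{94}$ with $\sum_{i,j}u_{ij}^2\equiv1$. In part (i), the case $q=0$ is the J\"orgens--Calabi--Pogorelov theorem, and the cases $q=\pm1$ are known consequences of the Liouville theorem for harmonic functions (see \cite{BCGJ}). The whole range $0<|q|\leq1$ is contained in the next result.

\begin{theorem}\label{thm:rigid}
Let $f$ satisfy \eqref{eq:increase}. Suppose that $g=f$ or $g=f_*$ is concave and that $\{\lambda\in\Gamma^+:g(\lambda)\leq1\}$ is bounded. Then every admissible solution of \eqref{eq:main} is a quadratic polynomial.
\end{theorem}

The equation in Theorem \ref{thm:rigid} need not be uniformly elliptic on the range of $D^2u$, so the Evans--Krylov theorem does not apply to it directly.

\begin{remark}
Let $u$ be as in Theorem \ref{thm:eight}. Then $D=\{u<1\}$ is a smooth, bounded, uniformly convex domain, and $u$ solves the Dirichlet problem outside $D$ with constant boundary values. By \eqref{eq:noasym}, the expansion \eqref{eq:asym} fails already at leading order. So the exterior problems of \cite{LB,JLL,LW} do not account for all admissible solutions of quadratic growth. The example also shows that condition N cannot be dropped from the Liouville theorem of \cite{CD}.
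\end{remark}

\begin{remark}
The Hessian of this $u$ is unbounded, since otherwise the Evans--Krylov estimate would make $u$ quadratic. The functions $R^{-2}u(Rx)-1$ are smooth solutions vanishing on the boundaries of convex domains that lie between two fixed balls. As $R\to\infty$ their Hessians are unbounded on every ball centered at the origin. Hence Pogorelov's interior estimate also fails under \eqref{eq:increase}--\eqref{eq:homog}.
\end{remark}

\begin{remark}
Like the Hessian quotients, our concave examples lie in the class of \cite{Tr}. They do not satisfy the further condition of \cite{CNS} that $f(\lambda_1,\dots,\lambda_n+R)\to\infty$ as $R\to\infty$. We do not know whether that condition restores rigidity, or whether there are counterexamples with $n\leq7$. The conjecture of \cite{CY} on semiconvex solutions of $\sigma_k=1$ is not decided here.
\end{remark}

Let us describe the construction. We work in $\R^d\times\R^d$ and start from an explicit subsolution which is homogeneous of degree two. Its Hessian is infinite on both coordinate planes. On each plane it equals $\frac12|x|^2$, a solution of the equation obtained by sending $d$ eigenvalues to infinity. Perron's method, applied to regularizations of this subsolution, gives smooth solutions near the origin. Symmetry fixes their Hessian at the origin, while the limiting equation on the planes forces the Hessian to change at a scale tending to zero. We blow up at that scale. This passage from a singular cone to a smooth entire solution is modeled on the work of Hardt and Simon \cite{HS} on minimal hypersurfaces.

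The main difficulty is to keep the limit smooth, since there is no interior $C^2$ estimate. We prove a scale invariant inequality between second derivatives (Proposition \ref{prop:ratio}). It gives enough ellipticity to carry the Hessian bound outward from the unit ball.

\subsection{Organization of the paper}
The subsolutions are found in Section \ref{sec:sub}. Section \ref{sec:approx} contains the approximate solutions and their estimates. Theorem \ref{thm:eight} and Theorem \ref{thm:power}(ii) are proved in Section \ref{sec:proof}. Section \ref{sec:rigid}, which is independent of the others, proves Theorem \ref{thm:rigid} and Theorem \ref{thm:power}(i).

\section{Generalized symmetric subsolutions}\label{sec:sub}

\subsection{A class of operators}
We treat both examples at once. In Sections \ref{sec:sub}--\ref{sec:proof}, let $d\geq3$ and $p>1$. Let $H$ be a symmetric polynomial in $2d$ variables such that
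\begin{equation}\label{eq:H}
H\text{ is convex on }[0,\infty)^{2d},\qquad H_i:=\partial_iH>0\text{ on }[0,\infty)^{2d}\setminus\{0\}.
\end{equation}
Let $\nu^*=(1,\dots,1,0,\dots,0)$, with $d$ ones. For a positive definite $2d\times2d$ matrix $A$ with eigenvalues $\lambda_i$, put
$$F(A)=H(\nu^*)-H(\lambda_1^{-p},\dots,\lambda_{2d}^{-p}),\qquad\K=\{A>0:F(A)\geq0\}.$$

A symmetric convex function of the eigenvalues is a convex function of the matrix. Hence $F$ is smooth, elliptic and concave. By \eqref{eq:H} the set $\{\nu\in[0,\infty)^{2d}:H(\nu)\leq H(\nu^*)\}$ is compact, so there is $\kappa>0$ with $A\geq\kappa I$ for all $A\in\K$. The set $\K$ is closed, convex and orthogonally invariant, and it is stable under adding nonnegative matrices. We denote by $a^*$ the positive number with $F(a^*I)=0$.

The eigenvalues of $DF(A)$ are $F_i=pH_i\lambda_i^{-p-1}$. On the level set $\{H=H(\nu^*)\}$ the $H_i$ lie between positive constants, and $|H_i-H_j|\leq C|\nu_i-\nu_j|$ by symmetry. Thus there are $C,\delta_0>0$ such that, whenever $F(A)=0$,
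\begin{gather}
C^{-1}\lambda_i^{-p-1}\leq F_i\leq C\lambda_i^{-p-1},\label{eq:Fi}\\
F_i\leq2F_j\quad\text{if }|\lambda_i/\lambda_j-1|\leq\delta_0.\label{eq:close}
\end{gather}

\begin{lemma}\label{lem:trace}
For each $\Lambda>0$ there is $\delta(\Lambda)>0$ such that, if $A\in\K$ and $A\leq\Lambda I$, the trace of $A$ on any $d$-dimensional subspace is at least $d+\delta(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\bar\lambda$ be the mean of the $d$ smallest eigenvalues of $A$. By concavity, symmetry and monotonicity of $F$,
$$H(\bar\lambda^{-p},\dots,\bar\lambda^{-p},\Lambda^{-p},\dots,\Lambda^{-p})\leq H(\nu^*),$$
where each entry occurs $d$ times. The left side is continuous and decreasing in $\bar\lambda$, and it exceeds $H(\nu^*)$ at $\bar\lambda=1$.
\end{proof}

For a smooth solution of $F(D^2u)=0$, write $L=F^{ij}(D^2u)\partial_{ij}$ and $|\nabla\phi|_F^2=F^{ij}\phi_i\phi_j$. The next lemma is a Jacobi inequality in the sense of \cite{SY1}. Here it comes from the convexity of the dual equation.

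\begin{lemma}\label{lem:jacobi}
For each unit vector $e$ we have $Lu_e=0$ and $Lu_{ee}\geq2|\nabla u_{ee}|_F^2/u_{ee}$. In particular $L(1/u_{ee})\leq0$.
\end{lemma}

\begin{proof}
Since $p>1$, we have $F(A)=H(\nu^*)-G(A^{-1})$ with $G$ convex. The second derivative of $(A+tB)^{-1}$ at $t=0$ is $2A^{-1}BA^{-1}BA^{-1}$, and $DF(A)=A^{-1}DG(A^{-1})A^{-1}$. Therefore
$$-D^2F(A)[B,B]\geq2\tr\big(DF(A)BA^{-1}B\big).$$
Now differentiate the equation twice in the direction $e$. Take $A=D^2u$ and $B=D^2u_e$, and use $A^{-1}\geq e\otimes e/u_{ee}$.
\end{proof}

\subsection{Homogeneous subsolutions}
Write $z=(x,y)\in\R^d\times\R^d$, $r=|x|$, $s=|y|$, $R=r^2/2$ and $S=s^2/2$. We call a function of $(R,S)$ generalized symmetric. The Hessian of $U(R,S)$ with respect to $z$ has the eigenvalues $U_R$ and $U_S$, each $d-1$ times, together with the two eigenvalues of the radial block
\begin{equation}\label{eq:block}
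\diag(U_R,U_S)+E,\qquad E=\begin{pmatrix}r^2U_{RR}&rsU_{RS}\\ rsU_{RS}&s^2U_{SS}\end{pmatrix}.
\end{equation}

\begin{definition}
A \emph{profile} for $F$ is a concave function $U\in C([0,\infty)^2)\cap C^2((0,\infty)^2)$, homogeneous of degree one, such that
$$U(R,S)=U(S,R),\qquad U(R,0)=R,$$
and the Hessian of $z\mapsto U(R,S)$ belongs to $\K$ wherever $rs\neq0$.
\end{definition}

\begin{lemma}\label{lem:shift}
Let $U$ be a profile and $\eps>0$. Then $\underline u_\eps(z)=U(R+\eps,S+\eps)$ is in $C^2(\R^{2d})$, and
$$D^2\underline u_\eps\in\K,\qquad\partial_{ss}\underline u_\eps\leq s^{-1}\partial_s\underline u_\eps.$$
\end{lemma}

\begin{proof}
The inequality says that $U_{SS}\leq0$. For the inclusion, let $E$ be the matrix in \eqref{eq:block} at the point $(R+\eps,S+\eps)$. The corresponding matrix for $\underline u_\eps$ at $(R,S)$ is $(k_ik_jE_{ij})$ for some $k_1,k_2\in[0,1]$. Since $E_{11},E_{22}\leq0$,
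$$(k_ik_jE_{ij})\geq\frac{1+k_1k_2}2E+\frac{1-k_1k_2}2E',$$
where $E'$ is $E$ with the off-diagonal entries negated. Thus $D^2\underline u_\eps$ dominates a convex combination of two orthogonal conjugates of an element of $\K$.
\end{proof}

\begin{proposition}\label{prop:power}
Let $p>1$ and $H(\nu)=\sum_i\nu_i$. A profile exists for all sufficiently large $d$. For $p=2$ one may take $d=47$.
\end{proposition}

\begin{proof}
Fix $m>1$ with $\sigma:=p(m-1)/m>1$. Set $\theta=m/(2m-1)<1$ and
$$U=(R^\theta+S^\theta)^{1/\theta}.$$
Only the condition on the Hessian needs proof. As a function of $z$, $U$ is half the square of a norm, and its Legendre transform is $w=(R^m+S^m)^{1/m}$. So we must show that $\tr(D^2w)^p\leq d$ where $rs\neq0$.

Put $X=R^m/(R^m+S^m)$, $Y=1-X$, $\alpha=X^{\sigma/p}$ and $\beta=Y^{\sigma/p}$. Then $w_R=\alpha$ and $w_S=\beta$, and the radial block of $w$ is
$$B=\diag(\alpha,\beta)+2(m-1)\,\xi\otimes\xi,\qquad\xi=(\sqrt{\alpha Y},-\sqrt{\beta X}).$$
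Hence
$$\tr(D^2w)^p=d(X^\sigma+Y^\sigma)+\mathcal E,\qquad\mathcal E:=\tr B^p-\alpha^p-\beta^p,$$
and $\mathcal E$ does not depend on $d$. By symmetry assume $Y\leq1/2$. As $Y\to0$ we have $\alpha\to1$, $B_{11}=\alpha+O(Y)$, $B_{22}=O(\beta)$ and $B_{12}^2=O(Y)$. So the eigenvalues of $B$ are $\alpha+O(Y)$ and $O(\beta)$. Since $\beta^p\leq Y$, it follows that $\mathcal E\leq CY$ for $0<Y\leq1/2$. On the other hand,
$$1-X^\sigma-Y^\sigma\geq Y-Y^\sigma\geq(1-2^{1-\sigma})Y.$$
This proves the claim for large $d$.

For $p=2$ take $m=3$, and write $X=a^3$, $Y=b^3$. Then $ab\leq2^{-2/3}$, $a+b\leq2^{2/3}$ and $a^2+b^2\leq2^{1/3}$. Therefore
$$\mathcal E=8a^3b^3(a+b)+16a^4b^4(a+b)^2\leq24\cdot2^{2/3}a^3b^3<38.1\,a^3b^3,$$
while
$$1-a^4-b^4=\frac{a^3b^3}{1+a+a^2}+\frac{a^3b^3}{1+b+b^2}\geq\frac{4a^3b^3}{2+2^{2/3}+2^{1/3}}>0.82\,a^3b^3.$$
Since $47\cdot0.82>38.1$, we may take $d=47$.
\end{proof}

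\begin{proposition}\label{prop:eight}
Let $d=4$, $p=3$ and $n\geq8$. For $\nu\in[0,\infty)^8$ let $\hat\nu=(\nu,\frac12,\dots,\frac12)\in\R^n$, and set
$$H(\nu)=\sum_{|J|=4}\Big(\sum_{j\in J}\hat\nu_j\Big)^N.$$
Then \eqref{eq:H} holds, and a profile exists if $N$ is large.
\end{proposition}

\begin{proof}
Condition \eqref{eq:H} is clear.

\textbf{Step 1}. We find a function $V$ that vanishes on the coordinate planes and whose four smallest Hessian eigenvalues have positive sum. For $0<t\leq1$ define $\zeta$ and $\psi$ by
$$\zeta(t)=\frac{9+5t+5t^2}{19},\qquad\frac{t\psi'}{\psi}=\frac1{1+\zeta},\qquad\psi(1)=1.$$
Let $V(R,S)=R\psi(S/R)$ for $S\leq R$, and extend $V$ symmetrically. Since $\zeta(1)=1$, we have $V_R=V_S$ on the diagonal. Homogeneity gives $V_{RR}=V_{SS}=-V_{RS}$ there. So $V$ is $C^2$ in the open quadrant.

With $t=S/R\leq1$, put
$$\beta=V_S=\psi',\qquad\alpha=V_R=t\zeta\beta\leq\beta,\qquad\gamma=-2t\psi''=\frac{2(\zeta+t\zeta')}{1+\zeta}\,\beta>0.$$
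The functions $\psi$ and $\alpha$ are comparable to $t^{19/28}$, and $\beta$ is comparable to $t^{-9/28}$. In particular $V$ is concave and extends continuously by $V(R,0)=0$. Its radial block is
$$B=\diag(\alpha,\beta)-\gamma\,\xi\otimes\xi,\qquad\xi=(\sqrt t,-1).$$
Consider
$$\vartheta(t):=\gamma\Big(\frac t{4\alpha}+\frac1{\beta+3\alpha}\Big)=\frac{(\zeta+t\zeta')(1+4\zeta+3t\zeta)}{2\zeta(1+\zeta)(1+3t\zeta)}.$$
The denominator minus the numerator, multiplied by $19^3$, equals
$$171+t(2151-5060t+3740t^2)+2675t^4+4875t^5+2250t^6+750t^7.$$
The quadratic in parentheses has negative discriminant. Hence $\vartheta\leq\vartheta_0$ on $[0,1]$ for some $\vartheta_0<1$. By the Cauchy--Schwarz inequality, $\gamma\,\xi\otimes\xi\leq\vartheta_0\diag(4\alpha,\beta+3\alpha)$, and so
$$B+3\alpha I\geq4(1-\vartheta_0)\alpha I.$$

Let $\ell_1\leq\dots\leq\ell_8$ be the eigenvalues of the Hessian of $V$ with respect to $z$. By interlacing, $\alpha$ lies between the two eigenvalues of $B$. Thus $\ell_1$ is the smaller eigenvalue of $B$ and $\ell_2=\ell_3=\ell_4=\alpha$. Consequently
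\begin{equation}\label{eq:four}
|\ell_i|\leq3\alpha\quad(i\leq4),\qquad\ell_1+\dots+\ell_4\geq4(1-\vartheta_0)\alpha.
\end{equation}
Also $\ell_5\geq B_{22}=\beta-\gamma$, and $\gamma/\beta\to9/14$ as $t\to0$. So $\ell_5\geq ct^{-9/28}$ for small $t$.

\textbf{Step 2}. Let $U=R+S+\delta V$ and $\nu_i=(1+\delta\ell_i)^{-3}$. Since $\alpha$ is bounded, \eqref{eq:four} and Taylor's formula allow us to fix $\delta>0$ so that, for some $c>0$ and all $t$,
$$1+\delta\ell_1\geq\tfrac12,\qquad\nu_4\geq\tfrac12,\qquad\nu_1+\dots+\nu_4\leq4-c\alpha.$$
For small $t$ and $i\geq5$ we have $\nu_i\leq Ct^{27/28}\leq C\alpha$. It follows that $|\nu-\nu^*|\leq C\alpha$ for all $t\in(0,1]$. So the function $h_\infty(\nu)=\max_{|J|=4}\sum_{j\in J}\hat\nu_j$ satisfies, at all these $\nu$,
\begin{equation}\label{eq:hinfty}
h_\infty(\nu)-h_\infty(\nu^*)\leq-c'|\nu-\nu^*|,\qquad c'>0.
\end{equation}

As $N\to\infty$, the functions $h_N=H^{1/N}$ converge to $h_\infty$ uniformly on bounded sets. Near $\nu^*$ the convergence is in $C^1$, because there one sum exceeds all the others by a fixed factor. Hence, uniformly on bounded sets,
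$$|(h_N-h_\infty)(\nu)-(h_N-h_\infty)(\nu^*)|\leq o(1)|\nu-\nu^*|.$$
With \eqref{eq:hinfty} this gives $H(\nu)\leq H(\nu^*)$ for large $N$. Thus $U$ is a profile.
\end{proof}

\section{Generalized symmetric solutions near the origin}\label{sec:approx}
In this section $U$ is a profile, $0<\eps\leq1$, and $\underline u_\eps$ is as in Lemma \ref{lem:shift}. Constants that may depend on $\eps$ are written $C_\eps$.

We use the Evans--Krylov theorem in the following form.

\begin{lemma}\label{lem:EK}
Let $u\in C^{1,1}(B_1)$ satisfy $0<D^2u\leq\Lambda I$ and $F(D^2u)=0$ a.e. Then $u$ is smooth, and all derivatives of $D^2u$ are bounded on compact subsets in terms of $F$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $\tilde F(A)$ be the minimum of $\tr(DF(B)(A-B))$ over the compact set $\{B\leq\Lambda I:F(B)=0\}$. This operator is concave and uniformly elliptic, and it vanishes on that set. So $\tilde F(D^2u)=0$ a.e., and hence in the viscosity sense. Now apply \cite[Theorem 6.6]{CC}, followed by Schauder estimates for the equation $F(D^2u)=0$.
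\end{proof}

\subsection{Perron's method}
Let $\mathcal S$ be the set of convex functions on $\R^{2d}$ whose Hessian lies in $\K$ a.e. By Jensen's lemma \cite[Lemma A.3]{CIL}, a convex function is in $\mathcal S$ exactly when every $C^2$ function touching it from above has Hessian in $\K$ at the contact point. Thus $\mathcal S$ is closed under locally bounded suprema. It is also closed under convex combinations, translations, rotations and mollification.

Fix a radial function $0\leq\chi\in C_c^\infty(B_1)$ that exceeds $\sup_\eps\operatorname{osc}_{B_1}\underline u_\eps$ on $B_{1/2}$. Define
$$\Psi_\eps=\underline u_\eps+\chi,\qquad u_\eps=\sup\{v\in\mathcal S:v\leq\Psi_\eps\},\qquad\Omega_\eps=\{u_\eps<\Psi_\eps\}.$$
Then $u_\eps\in\mathcal S$, and $u_\eps=\underline u_\eps$ outside $B_1$. The function $u_\eps$ depends only on $(r,s)$ and is symmetric in these two variables. By convexity $u_\eps\leq\max_{\partial B_1}\underline u_\eps$ in $B_1$, so
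$$B_{1/2}\subset\Omega_\eps\subset B_1.$$

\begin{lemma}\label{lem:perron}
We have $u_\eps\in C^{1,1}(B_2)$. In $\Omega_\eps$ the function $u_\eps$ is smooth and $F(D^2u_\eps)=0$.
\end{lemma}

\begin{proof}
For $|h|\leq1$ and a suitable $C_\eps$, the function
$$v(z)=\tfrac12\big(u_\eps(z+h)+u_\eps(z-h)\big)-C_\eps|h|^2$$
is in $\mathcal S$ and lies below $\Psi_\eps$ in $B_2$. In particular $v\leq u_\eps$ in $B_2\setminus B_1$. Replacing $u_\eps$ by $\max\{u_\eps,v\}$ in $B_2$ gives a competitor, so $v\leq u_\eps$ in $B_2$. Together with convexity this proves that $u_\eps\in C^{1,1}(B_2)$.

Suppose that $F(D^2u_\eps)>0$ at a point of twice differentiability in $\Omega_\eps$. Take the Taylor polynomial there, decrease its Hessian slightly, and add a sufficiently small positive constant. Its maximum with $u_\eps$ in a small ball gives a larger competitor, which is impossible. So $F(D^2u_\eps)=0$ a.e. in $\Omega_\eps$, and Lemma \ref{lem:EK} applies.
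\end{proof}

The next lemma and its proof follow Caffarelli's treatment of the obstacle problem; see \cite{Caf}.

\begin{lemma}\label{lem:fb}
For $z_0\in\partial\Omega_\eps$ and any unit vector $e$,
$$\limsup_{\Omega_\eps\ni z\to z_0}\partial_{ee}u_\eps(z)\leq\partial_{ee}\Psi_\eps(z_0).$$
\end{lemma}

\begin{proof}
Let $w=\Psi_\eps-u_\eps\geq0$. Suppose that the lower limit of $w_{ee}$ is $-\ell<0$, and that it is attained along $z_j\to z_0$. Set $\rho_j=\dist(z_j,\partial\Omega_\eps)$ and $w_j(z)=\rho_j^{-2}w(z_j+\rho_jz)$. These functions have uniformly bounded Hessians, and each vanishes with its gradient at a point of $\partial B_1$. A subsequence converges in $C^1_{\rm loc}(\R^{2d})$ to some $w_\infty\geq0$.

By Lemma \ref{lem:EK} and the continuity of $D^2\Psi_\eps$, the convergence is in $C^2_{\rm loc}$ on $B_1\cup\{w_\infty>0\}$. On this set $w_\infty$ is a smooth solution of $F(D^2\Psi_\eps(z_0)-D^2w_\infty)=0$, and $\partial_{ee}w_\infty\geq-\ell$ with equality at $0$. In particular $0$ is not a minimum point of $w_\infty$, so $w_\infty(0)>0$.

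By concavity of $F$, the function $\partial_{ee}w_\infty$ is a supersolution of the linearized equation. The strong maximum principle gives $\partial_{ee}w_\infty=-\ell$ on the component of $\{w_\infty>0\}$ containing $0$. Along the line $\R e$, the function $w_\infty$ therefore reaches zero with nonzero slope. This is impossible for a nonnegative $C^1$ function.
\end{proof}

\subsection{Uniform estimates}
The following estimate is invariant under quadratic rescaling, so it will survive the blow-up.

\begin{proposition}\label{prop:ratio}
There are $K\geq1$ and $C$, independent of $\eps$, such that in $\Omega_\eps$
$$\partial_{ss}u_\eps\leq C\Big(\frac{\partial_su_\eps}s\Big)^K,\qquad\partial_{rr}u_\eps\leq C\Big(\frac{\partial_ru_\eps}r\Big)^K.$$
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the first inequality. Fix $K\geq\max\{1,2/\delta_0\}$, with $\delta_0$ from \eqref{eq:close}. For a smooth solution $u=u(x,|y|)$ of $F(D^2u)=0$, write $T=u_{ss}$ and $\beta=u_s/s$. Both are at least $\kappa$. They extend continuously to $\{y=0\}$, where $T=\beta$.

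\textbf{Step 1}. We show that $T\leq2\beta$ at any local maximum point of $T/\beta^K$.

We may assume that this point has $s>0$ and $y=se$, where $e$ is the direction of the $y_1$-axis. Then $\beta$ is an eigenvalue of $D^2u$ in the directions $y_2,\dots,y_d$. Let $F_\beta$ be the corresponding eigenvalue of $DF$. Near the point,
$$u_{ee}=T-(T-\beta)\frac{y_2^2+\dots+y_d^2}{s^2},\qquad u_e=\beta y_1.$$
By Lemma \ref{lem:jacobi}, these identities give, at the point,
\begin{gather*}
LT\geq\frac{2|\nabla T|_F^2}T+\frac{2(d-1)F_\beta(T-\beta)}{s^2},\\
s\nabla\beta=(D^2u-\beta I)e,\qquad sL\beta=-2F^{ij}\beta_ie_j.
\end{gather*}
Take an orthonormal eigenbasis of $D^2u$, with eigenvalues $\lambda_i$. Let $\omega_i$ be the squares of the components of $e$, so that $\sum_i\omega_i=1$, and let $t_i=\lambda_i/\beta-1$. Then
$$s^2|\nabla\log\beta|_F^2=\sum_i\omega_iF_it_i^2,\qquad-s^2\frac{L\beta}\beta=2\sum_i\omega_iF_it_i.$$
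At the maximum point, $\nabla\log T=K\nabla\log\beta$ and $L(\log T-K\log\beta)\leq0$. Hence
\begin{equation}\label{eq:max}
0\geq2(d-1)F_\beta\Big(1-\frac\beta T\Big)+K\sum_i\omega_iF_i\big((K+1)t_i^2+2t_i\big).
\end{equation}
The expression $(K+1)t_i^2+2t_i$ is at least $-1/(K+1)$. It is negative only if $|t_i|<\delta_0$, and then $F_i\leq2F_\beta$ by \eqref{eq:close}. So the last term of \eqref{eq:max} is at least $-2F_\beta$. Since $d\geq3$, we obtain $T\leq2\beta$.

\textbf{Step 2}. Now let $u=u_\eps$. The number $\Theta=\sup_{\Omega_\eps}T/\beta^K$ is finite by Lemma \ref{lem:perron}. Take a maximizing sequence $z_j=(x_j,y_j)$ and set $\rho_j=\dist(z_j,\partial\Omega_\eps)$. After passing to a subsequence, there are two cases.

Suppose first that $y_j/\rho_j$ converges to some $\bar y$. Subtract from $u$ its tangent plane at $(x_j,0)$, which does not depend on $y$, and rescale quadratically about that point by the factor $\rho_j$. This preserves $T$, $\beta$, the equation and the symmetry in $y$. By Lemma \ref{lem:EK}, a subsequence of the rescaled functions converges in $C^\infty_{\rm loc}$ on the unit ball centered at $(0,\bar y)$. For the limit, $T/\beta^K$ attains its maximum $\Theta$ at the center. Step 1 gives $\Theta\leq2\kappa^{1-K}$.

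Suppose next that $\rho_j/|y_j|\to0$. We may assume that $z_j\to z_0\in\partial\Omega_\eps$ and that $y_j/|y_j|$ converges. Since $Du=D\Psi_\eps$ on $\partial\Omega_\eps$, we have $|Du-D\Psi_\eps|\leq C_\eps\rho_j$ at $z_j$. Hence $\beta=s^{-1}\partial_s\Psi_\eps+o(1)$ at $z_j$. By Lemmas \ref{lem:fb} and \ref{lem:shift}, at $z_j$,
$$T\leq\partial_{ss}\Psi_\eps+o(1)\leq\beta+2\|D^2\chi\|_{L^\infty}+o(1).$$
So $\Theta\leq\kappa^{1-K}+2\kappa^{-K}\|D^2\chi\|_{L^\infty}$.
\end{proof}

The symmetries of $u_\eps$ force $Du_\eps(0)=0$ and make $D^2u_\eps(0)$ a multiple of the identity. Thus $D^2u_\eps(0)=a^*I$. Define
$$\varrho_\eps=\sup\{\varrho\leq\tfrac12:D^2u_\eps\leq2a^*I\text{ in }B_\varrho\}>0.$$

\begin{lemma}\label{lem:scale}
We have $\varrho_\eps\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $g_\eps(x)=u_\eps(x,0)-|x|^2/2$ for $x\in\R^d$. Lemma \ref{lem:trace}, applied to mollifications of $u_\eps$, shows that $g_\eps$ is subharmonic. The same lemma gives $\Delta g_\eps\geq\delta(2a^*)$ for $|x|<\varrho_\eps$. Fix $0\leq\eta\in C_c^\infty(\R^d)$ with $\eta=1$ for $|x|\leq1$. Then, with $c>0$ independent of $\eps$,
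$$c\,\varrho_\eps^d\leq\int g_\eps\Delta\eta\,dx=\int_{|x|\geq1}\big(U(R+\eps,\eps)-R\big)\Delta\eta\,dx.$$
The right side tends to zero because $U(R,0)=R$.
\end{proof}

\section{Proof of Theorem \ref{thm:eight} and Theorem \ref{thm:power}(ii)}\label{sec:proof}

\begin{proposition}\label{prop:entire}
If $F$ has a profile, then $F(D^2v)=0$ has a non-quadratic solution $v\in C^\infty(\R^{2d})$ with
$$D^2v\geq\kappa I,\qquad\frac\kappa2|z|^2\leq v(z)\leq2a^*|z|^2.$$
Moreover, no quadratic polynomial $Q$ satisfies $v-Q=o(|z|^2)$ at infinity.
\end{proposition}

\begin{proof}
Let $\eps$ be so small that $\varrho_\eps<1/2$, and set
$$v_\eps(z)=\varrho_\eps^{-2}\big(u_\eps(\varrho_\eps z)-u_\eps(0)\big).$$
In $B_{1/(2\varrho_\eps)}$ this function is a smooth solution and satisfies the estimates of Proposition \ref{prop:ratio}. By Lemma \ref{lem:scale} these balls exhaust $\R^{2d}$. Also $v_\eps(0)=0$, $Dv_\eps(0)=0$, $D^2v_\eps\geq\kappa I$, and
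\begin{equation}\label{eq:normal}
D^2v_\eps(0)=a^*I,\qquad\max_{\overline{B_1}}\lambda_{\max}(D^2v_\eps)=2a^*.
\end{equation}
In the first two steps we write $v=v_\eps$.

\textbf{Step 1}. Quadratic growth.

The function $v-a^*|z|^2/2$ solves a linear elliptic equation and vanishes at $0$. So each sphere of radius $\ell<1/(2\varrho_\eps)$ contains a point where $v\leq a^*\ell^2/2$. By symmetry we may assume that $r\geq\ell/\sqrt2$ at this point. Being convex and generalized symmetric, $v$ is nondecreasing in $r$ and in $s$. Hence $v(x,0)\leq a^*|x|^2$ for $|x|=\ell/\sqrt2$. By convexity,
\begin{equation}\label{eq:upper}
v(x,y)\leq\tfrac12\big(v(2x,0)+v(0,2y)\big)\leq2a^*|z|^2\quad\text{for }|z|\leq\frac1{8\varrho_\eps}.
\end{equation}
In particular $Dv_\eps$ is bounded on each compact set, uniformly for small $\eps$.

\textbf{Step 2}. Local Hessian bounds.

Fix $M>0$. Let $P=|Dv|^2$ and $\Sigma=\{|z|>1,\ P<M^2\}$. Since $|Dv|\geq\kappa|z|$, we have $\Sigma\subset B_{M/\kappa}$. Take $\eps$ so small that $M/\kappa<1/(2\varrho_\eps)$. In an eigenbasis of $D^2v$, \eqref{eq:Fi} and $p>1$ give
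$$LP=2\sum_iF_i\lambda_i^2\leq C,\qquad|\nabla P|_F^2=4\sum_iF_i\lambda_i^2v_i^2\geq c\sum_i\lambda_i^{1-p}v_i^2.$$

We claim that $|\nabla P|_F^2\geq c(M)>0$ in $\Sigma$. At a point of $\Sigma$ we may assume by symmetry that $s\geq1/\sqrt2$. Then $v_s\geq\kappa/\sqrt2$ and $v_s/s\leq\sqrt2M$. Proposition \ref{prop:ratio} gives $v_{ss}\leq C(M)$. By the Cauchy--Schwarz inequality,
$$\sum_i\frac{v_i^2}{\lambda_i}\geq\frac{v_s^2}{v_{ss}}\geq c(M).$$
Choose $i$ for which $v_i^2/\lambda_i$ is largest. Since $|v_i|\leq M$ and $\lambda_i\geq\kappa$, we get $\lambda_i\leq C(M)$ and $v_i^2\geq c(M)$. This proves the claim.

It follows that $L\exp(-kP)\geq0$ in $\Sigma$ for some $k=k(M)>0$. For each unit vector $e$, Lemma \ref{lem:jacobi} gives $L(1/v_{ee})\leq0$. By \eqref{eq:normal}, the inequality
$$\frac1{v_{ee}}\geq\frac{\exp(-kP)-\exp(-kM^2)}{2a^*}$$
holds on $\partial\Sigma$. By the maximum principle it holds in $\Sigma$. Thus $D^2v_\eps\leq C(M)I$ on $\{|Dv_\eps|\leq M/2\}$. By Step 1, the Hessians $D^2v_\eps$ are bounded on each compact set, uniformly for small $\eps$.

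\textbf{Step 3}. The limit.

By Lemma \ref{lem:EK}, a subsequence of $v_\eps$ converges in $C^\infty_{\rm loc}(\R^{2d})$ to a solution $v$. The stated bounds follow from $D^2v_\eps\geq\kappa I$ and \eqref{eq:upper}. The limit satisfies \eqref{eq:normal}, so it is not quadratic.

Suppose that $v(z)=\frac12z^TAz+o(|z|^2)$ at infinity. Then the solutions $t^{-2}v(tz)$ converge uniformly on $B_1$ to $\frac12z^TAz$ as $t\to\infty$. Hence $A\geq\kappa I$, and $F(A)=0$ by stability of viscosity solutions. We apply Savin's theorem \cite[Theorem 1.1]{Sa}. It says that, for an elliptic equation which is smooth and strictly elliptic near $A$, all solutions sufficiently close in $L^\infty(B_1)$ to the solution $\frac12z^TAz$ are uniformly bounded in $C^{2,\alpha}(B_{1/2})$, where $0<\alpha<1$. (An equivalent operator defined on all symmetric matrices is $B\mapsto\max\{\tau:B-\tau I\in\K\}$.) So $[D^2v]_{C^\alpha(B_{t/2})}\leq Ct^{-\alpha}$ for large $t$, and $v$ is quadratic. This is a contradiction.
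\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
The function \eqref{eq:f8} clearly satisfies \eqref{eq:increase} and \eqref{eq:homog}. It satisfies \eqref{eq:boundary} because $f\leq\min_i\lambda_i$. The function $f^{-3N}$ is convex, so the set $\{f\geq1\}$ is convex. With homogeneity this gives \eqref{eq:concave}.

Let $v$ be the solution on $\R^8$ given by Propositions \ref{prop:eight} and \ref{prop:entire}. For $(z,z')\in\R^8\times\R^{n-8}$ let
$$\tilde u(z,z')=v(z)+\tfrac12\,2^{1/3}|z'|^2.$$
Then $f(\lambda(D^2\tilde u))=H(\nu^*)^{-1/(3N)}$ is constant. So a positive multiple of $\tilde u$ solves \eqref{eq:main} and satisfies \eqref{eq:growth} and \eqref{eq:noasym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}(ii)]
Let $p=|q|$, and take $d$ as in Proposition \ref{prop:power}. Proposition \ref{prop:entire} gives $v$ on $\R^{2d}$ with $\tr(D^2v)^{-p}=d$. For $n\geq2d$, a positive multiple $u$ of $v(z)+\frac12|z'|^2$ solves $M_{-p}(\lambda(D^2u))=1$ in $\R^n$ and satisfies \eqref{eq:growth} and \eqref{eq:noasym}.

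By \eqref{eq:growth}, the Legendre transform $u^*$ is smooth, admissible, defined on all of $\R^n$, and comparable to $|x|^2$. It is not quadratic, and $M_p(\lambda(D^2u^*))=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid} and Theorem \ref{thm:power}(i)}\label{sec:rigid}
Choose $\Lambda$ such that $\{g\leq1\}\subset(0,\Lambda)^n$. If $g=f_*$, then $D^2u\geq\Lambda^{-1}I$, and the Legendre transform of $u$ is an entire admissible solution of the equation for $f_*$. So we may assume that $g=f$. Then $0<D^2u\leq\Lambda I$.

In this section $F(A)=f(\lambda(A))$, and we normalize the linearized operator as
$$L=a^{ij}\partial_{ij},\qquad a=\frac{DF(D^2u)}{\tr(DF(D^2u)D^2u)}.$$
For a unit vector $e$ and $\eps>0$, the matrix $B=\Lambda e\otimes e+\eps I$ has $F(B)>1$. By concavity, $\tr(aB)\geq1$. Letting $\eps\to0$, and also differentiating the equation, we get
\begin{equation}\label{eq:L}
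a\geq\Lambda^{-1}I,\qquad Lu=1,\qquad Lu_e=0,\qquad Lu_{ee}\geq0.
\end{equation}
There is no upper bound for $a$. We therefore apply Bernstein's method with cutoff functions built from $u$.

\begin{lemma}\label{lem:bern}
Let $\zeta\geq0$ be smooth with $L\zeta\leq3$, and let $\Omega=\{\zeta<h\}$ be bounded. Let $e$ be a unit vector and let $\ell$ be an affine function with $b:=\partial_e\ell\geq0$. If $\eps>0$ and $(u_e-\ell)^2\leq\eps h$ in $\Omega$, then
$$u_{ee}\leq b+(1+2\Lambda)\eps^{1/3}+\Lambda\zeta/h\quad\text{in }\Omega.$$
\end{lemma}

\begin{proof}
Let
$$\Phi=u_{ee}-b+\eps^{-2/3}\frac{(u_e-\ell)^2}h-\frac{\Lambda\zeta}h.$$
On $\partial\Omega$ we have $\Phi\leq\eps^{1/3}$. At an interior maximum point, \eqref{eq:L} gives
$$0\geq hL\Phi\geq2\eps^{-2/3}\Lambda^{-1}(u_{ee}-b)^2-3\Lambda.$$
So $u_{ee}-b\leq2\Lambda\eps^{1/3}$ there. In either case $\max\Phi\leq(1+2\Lambda)\eps^{1/3}$.
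\end{proof}

Below we propagate an estimate from a point of twice differentiability of a limit. This idea is borrowed from Shankar and Yuan \cite{SY2}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We may assume that $u(0)=0$ and $Du(0)=0$. Then $u\geq0$, and $u$ has bounded sublevel sets.

\textbf{Step 1}. We show that $u(y)\geq c|y|^2$ for some $c>0$.

Put $\mathcal D_y(x)=u(y)-u(x)-Du(x)\cdot(y-x)\geq0$. By \eqref{eq:L}, $L\mathcal D_y=1$. Fix $y\neq0$ and let
$$e=\frac y{|y|},\qquad\zeta=u+\mathcal D_0+\mathcal D_y,\qquad h=\frac{2\Lambda u(y)}{\mu},$$
where $\mu$ is the smallest eigenvalue of $D^2u(0)$. Then $L\zeta=3$ and $\zeta(0)=u(y)<h$. The identity $|y|u_e=u(y)+\mathcal D_0-\mathcal D_y$ shows that $|u_e|\leq2h/|y|$ in $\{\zeta<h\}$. Lemma \ref{lem:bern} with $\ell=0$ gives
$$\mu\leq u_{ee}(0)\leq(1+2\Lambda)\Big(\frac{4h}{|y|^2}\Big)^{1/3}+\frac\mu2.$$
This proves the claim.

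\textbf{Step 2}. We choose a candidate for $D^2u$.

Take $R_j\to\infty$ such that the solutions $u_j(x)=R_j^{-2}u(R_jx)$ converge in $C^1_{\rm loc}$ to a convex function $W$. The map $DW$ is Lipschitz, and it is onto by Step 1. By the area formula there is a point $x_0$ at which $DW$ is differentiable and $B=D^2W(x_0)$ is positive definite.

For small $\delta>0$ and large $j$, the function
$$u_j(x)-DW(x_0)\cdot x-\tfrac12(x-x_0)^T(B-\delta I)(x-x_0)$$
has a local minimum near $x_0$. Hence $F(B-\delta I)\leq1$, and so $F(B)\leq1$.

\textbf{Step 3}. We show that $D^2u\leq B$ in $\R^n$.

Suppose that $m:=\sup u_{ee}>b:=e^TBe$ for some unit vector $e$. Let $\eta=(m-b)/3$, and choose $\eps>0$ with $(1+2\Lambda)\eps^{1/3}\leq\eta$. Let $L_j$ be the normalized linearized operator of $u_j$, and set
$$\zeta_j(x)=u_j(x)-u_j(x_0)-Du_j(x_0)\cdot(x-x_0),$$
so that $L_j\zeta_j=1$. By the choice of $x_0$, there are $C_1=C_1(B)$ and a small $h>0$ with the following property. For all large $j$, the set $\{\zeta_j\leq h\}$ lies in $B_{C_1\sqrt h}(x_0)$, and in this ball
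$$|Du_j(x)-Du_j(x_0)-B(x-x_0)|^2\leq\eps h.$$
Put $h'=\eta h/\Lambda<h$. Lemma \ref{lem:bern}, applied to $u_j$, gives $m-\partial_{ee}u_j\geq\eta$ on $\{\zeta_j\leq h'\}$.

Outside this set, convexity gives $|D\zeta_j|\geq h'/(C_1\sqrt h)$. By \eqref{eq:L}, there is $k>0$ independent of $j$ such that $L_j\exp(-k\zeta_j)\geq0$ there. The function $m-\partial_{ee}u_j$ is a nonnegative supersolution of $L_j$, and $\exp(-k\zeta_j)\to0$ at infinity. The maximum principle yields
$$m-\partial_{ee}u_j\geq\eta\exp(-k\zeta_j)\quad\text{in }\R^n.$$
Given $x\in\R^n$, evaluate this at $x/R_j$ for large $j$. We obtain
$$m-u_{ee}(x)\geq\eta\exp\big(-k\Lambda(1+|x_0|)^2\big).$$
The right side is positive and independent of $x$, which contradicts the definition of $m$.

Thus $D^2u\leq B$, while $F(D^2u)=1\geq F(B)$. By \eqref{eq:increase}, $D^2u\equiv B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}(i)]
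For $0<|q|\leq1$, apply Theorem \ref{thm:rigid} with $g=M_{|q|}$. The case $q=0$ is the theorem of \cite{Jo,Ca,Po}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGJ} J. Bao, J. Chen, B. Guan and M. Ji, \emph{Liouville property and regularity of a Hessian quotient equation}, Amer. J. Math. 125 (2003), 301--316.

\bibitem{Caf} L. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CL} L. Caffarelli and Y.Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. 56 (2003), 549--583.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem{Ca} E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. 5 (1958), 105--126.

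\bibitem{CJ} N. Cao and F. Jiang, \emph{Liouville theorem for the Hessian quotient equations $\sigma_n/\sigma_k=1$}, arXiv:2612.02297.

\bibitem{CY} S.-Y.A. Chang and Y. Yuan, \emph{A Liouville problem for the sigma-2 equation}, Discrete Contin. Dyn. Syst. 28 (2010), 659--664.

\bibitem{CD} J. Chu and S. Dinew, \emph{Liouville theorem for a class of Hessian equations}, arXiv:2306.13825.

\bibitem{CIL} M. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{HS} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985), 102--129.

\bibitem{JLL} T. Jiang, H. Li and X. Li, \emph{On the exterior Dirichlet problem for a class of fully nonlinear elliptic equations}, Calc. Var. Partial Differential Equations 60 (2021).

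\bibitem{Jo} K. J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. 127 (1954), 130--134.

\bibitem{LB} H. Li and J. Bao, \emph{The exterior Dirichlet problem for fully nonlinear elliptic equations related to the eigenvalues of the Hessian}, J. Differential Equations 256 (2014), 2480--2501.

\bibitem{LW} X. Li and C. Wang, \emph{On the exterior Dirichlet problem for Hessian type fully nonlinear elliptic equations}, arXiv preprint, 2022.

\bibitem{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}, \emph{Singular solutions of Hessian fully nonlinear elliptic equations}, arXiv:0805.2694.

\bibitem{Po} A.V. Pogorelov, \emph{On the improper convex affine hyperspheres}, Geom. Dedicata 1 (1972), 33--46.

\bibitem{QYZZ} G. Qiu, J. Yan, X. Zhou and R. Zhu, \emph{Rigidity for semiconvex entire solutions of Hessian quotient equations}, arXiv:2611.31992.

\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

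\bibitem{SY1} R. Shankar and Y. Yuan, \emph{Rigidity for general semiconvex entire solutions to the sigma-2 equation}, Duke Math. J. 171 (2022), 3201--3214.

\bibitem{SY2} R. Shankar and Y. Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension four}, Ann. of Math. 201 (2025), 489--513.

\bibitem{Tr} N.S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. 175 (1995), 151--164.

\bibitem{Wa} M. Warren, \emph{Non-polynomial entire solutions to $\sigma_k$ equations}, arXiv:1503.06843.

\bibitem{Yu} Y. Yuan, \emph{A Bernstein problem for special Lagrangian equations}, Invent. Math. 150 (2002), 117--125.

\bibitem{ZZ} X. Zhou and R. Zhu, \emph{Rigidity for convex entire solutions to the $k$-Hessian equation}, arXiv:2609.20445.

\end{thebibliography}

\end{document}
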